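\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\map}{\operatorname{map}_*}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\Idem}{\operatorname{Idem}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\InvTail}{\operatorname{InvTail}}

\begin{document}
\title[Idempotent deformations of classifying spaces]{Idempotent deformations of classifying spaces of finite groups}
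\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An idempotent functor replaces an object by its best approximation built from prescribed pieces. Formally, it is a functor $\phi$ with a natural map $\epsilon_Y:\phi(Y)\ra Y$ such that $\epsilon_{\phi(Y)}$ and $\phi(\epsilon_Y)$ are invertible. Blomgren, Chach\'olski, Farjoun and Segev \cite{BCFS} asked what such functors on the category of groups can do to a finite group $G$. They found that all the values are finite and that there are finitely many of them. For a non-abelian simple $G$, the non-trivial values are enumerated by the invariant subgroups of the Schur multiplier $H_2(G)$.

The notion comes from homotopy theory, where it is called cellular approximation \cite{Ch,F}. There $G$ is represented by its classifying space $BG$, on which many more functors can act. The stages of Dror's acyclic tower \cite{D} are among the values. Others have been computed for particular functors, generated by Moore spaces or by classifying spaces of $p$-groups, see for example \cite{RS,FS,FF,CFG}. For arbitrary functors, Chach\'olski, Farjoun, Flores and Scherer \cite{CFFS} proved that nilpotent Postnikov stages are taken to nilpotent Postnikov stages. We know of no description of the values of arbitrary functors on $BG$ when $G$ is not nilpotent.

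In this paper we determine how far the finiteness theorems of \cite{BCFS} extend to homotopy theory, and what takes the place of the Schur multiplier. All spaces are pointed and connected, and functors are functors of the $\infty$-category of such spaces. A {\bf Postnikov stage} is a space with finitely many non-trivial homotopy groups. It is an {\bf $m$-type} if they lie in degrees at most $m$, and it is {\bf $\pi$-finite} if they are finite.

\begin{Def}
$\Idem(Y):=\{\text{homotopy type of }\phi(Y)\ |\ (\phi,\epsilon)\text{ is idempotent}\}$.
\end{Def}

As long as the values are Postnikov stages, finiteness persists (see Corollary~\ref{cor A}):

\begin{thmA}
Let $Y$ be $\pi$-finite. Every Postnikov stage in $\Idem(Y)$ is $\pi$-finite, and for each $m$ only finitely many elements of $\Idem(Y)$ are $m$-types.
\end{thmA}

The case $Y=BG$, $m=1$ consists of Theorems A and B of \cite{BCFS}. Without a bound on $m$, finiteness of the orbit characterizes nilpotency (see Theorem~\ref{thm B}):

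\begin{thmB}
Let $Y$ be $\pi$-finite. Then $\Idem(Y)$ is finite if and only if $Y$ is nilpotent. In particular, for a finite group $G$, $\Idem(BG)$ is finite if and only if $G$ is nilpotent.
\end{thmB}

Both results come from a classification of all the Postnikov stages in $\Idem(Y)$ (Theorem~\ref{thm covers}). It uses the following notion.

\begin{Def}\label{def tail}
A {\bf tail} of a graded abelian group $\pi_*$ is a graded subgroup $D\subset \pi_*$ such that $D_j=\pi_j$ for all large $j$, and $D_j=\pi_j$ whenever $D_i\neq 0$ for some $i<j$.
\end{Def}

Thus a tail consists of a subgroup in one degree together with everything above it. For a finite group $G$, let $\InvTail_p(G)$ be the set of $\Aut(G)$-invariant tails of the homotopy groups of the $p$-completion $BG^\wedge_p$. For simple groups the classification reads (see Theorem~\ref{thm simple}):

\begin{thmC}
Let $G$ be a non-abelian finite simple group. There is a bijection between the Postnikov stages in $\Idem(BG)$ and the set:
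\[\{0\}\amalg \prod_{p\mid |G|}\InvTail_p(G).\]
\end{thmC}

The element $0$ corresponds to a point. A family of tails corresponds to the fibre of the map from $BG$ to the product of the spaces obtained from the $BG_p^\wedge$ by killing these tails. Since $\pi_2(BG^\wedge_p)$ is the $p$-part of $H_2(G)$, the list of \cite{BCFS} is the first layer of an infinite one. For alternating groups the later layers involve all the stable homotopy groups of spheres.

One might expect that the remaining deformations are limits of these, so that they are countable in number and have finite homotopy groups. This is already false for a group of order $18$ (see Theorem~\ref{thm D}):

\begin{thmD}
Let $p$ be an odd prime and $G=(\Z/p\times\Z/p)\rtimes \Z/2$, where $\Z/2$ acts by inversion. Then $\Idem(BG)$ contains $2^{\aleph_0}$ spaces, each of which has an infinite homotopy group.
\end{thmD}

These spaces come from a version of Theorem C in which homotopy groups are replaced by layers of Bousfield's periodization towers (Theorem~\ref{thm periodic}). We do not classify all the elements of $\Idem(BG)$ that are not Postnikov stages, and we do not know whether they always form a set.

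\section{Idempotent functors and cellular covers}

In this section we translate the problem into one about maps out of $Y$. Fibres are homotopy fibres, and $\tau_{\leq j}$ denotes the $j$-th Postnikov section. A space $F$ is {\bf $X$-null} if the pointed mapping space $\map(X,F)$ is contractible. We write $P_X$ for the nullification and $\cell_X$ for the cellular approximation with respect to $X$, see \cite{F}.

\begin{Def}
\begin{enumerate}
\item A map $c:X\ra Y$ is a {\bf cellular cover} if it induces an equivalence $\map(X,X)\ra\map(X,Y)$.
\item For cellular covers $c$ and $c'$ of $Y$, we write $c\leq c'$ if $c$ factors through $c'$ up to homotopy. They are equivalent if it does so by a homotopy equivalence. The collection of equivalence classes is denoted by $\Cov(Y)$.
\end{enumerate}
\end{Def}

\begin{prop}\label{prop idemcov}
Assigning to a cellular cover its domain gives a bijection between $\Cov(Y)$ and $\Idem(Y)$.
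\end{prop}
\begin{proof}
The augmentation of an idempotent functor is a cellular cover, by the dual of \cite[5.2.7.4]{Lu}. A cellular cover $X\ra Y$ is the value at $Y$ of the idempotent functor $\cell_X$. Two covers with equivalent domains factor through each other. By uniqueness of lifts the two factorizations are mutually inverse, as in \cite[Lemma 2.2]{BCFS}.
\end{proof}

The following notion plays the role of the surjective generalized subgroups of \cite{BCFS}.

\begin{Def}
A map $q:Y\ra B$ with fibre $X$ is a {\bf generalized quotient} of $Y$ if $B$ is simply connected and $\Omega B$ is $X$-null. Two generalized quotients are equivalent if their targets are equivalent under $Y$.
\end{Def}

For a subgroup $N\subset \pi_1Y$, let $Y_N\ra Y$ be the associated covering space.

\begin{prop}\label{prop quot}
\begin{enumerate}
\item Let $c:X\ra Y$ be a cellular cover and $N$ be the image of $\pi_1(c)$. Then the lift $X\ra Y_N$ is the fibre of a generalized quotient of $Y_N$.
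\item Let $N\subset\pi_1Y$ be a subgroup and $q:Y_N\ra B$ be a generalized quotient with fibre $X$. Then $X\ra Y$ is a cellular cover if and only if every map $f:X\ra Y$ lifts to a map $\tilde f:X\ra Y_N$ for which $q\tilde f$ is null.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent (1):\quad The map $\map(X,Y_N)\ra\map(X,Y)$ is an inclusion of components. It is onto, since every map $X\ra Y$ factors through $c$. Hence $X\ra Y_N$ is a cellular cover and $X\simeq\cell_X Y_N$. Let $C$ be the cofibre of the evaluation $\bigvee_{[X,Y_N]}X\ra Y_N$. By Chach\'olski's theorem \cite[Section 20]{Ch}, $\cell_XY_N$ is the fibre of $Y_N\ra B:=P_{\Sigma X}C$. As $\pi_1X\ra N$ is onto, $C$ is simply connected, and hence so is $B$. Since $B$ is $\Sigma X$-null, $\Omega B$ is $X$-null.
\smallskip

\noindent (2):\quad In the fibration $\map(X,X)\ra\map(X,Y_N)\ra\map(X,B)$ the component of the constant map in the base is contractible. So $\map(X,X)$ is the union of those components of $\map(X,Y_N)$ on which composition with $q$ is null.
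\end{proof}

\section{Postnikov stages}

We now show that finiteness passes to generalized quotients that are Postnikov stages. The first lemma belongs to Bousfield's description of the nullifications of nilpotent Postnikov stages \cite{B97}. We give a direct proof.

\begin{lemma}\label{lem null}
Let $F$ be a Postnikov stage which is a loop space. Then $F$ is $X$-null if and only if $\tilde H^i(X;\pi_jF)=0$ for all $i\leq j$.
\end{lemma}
\begin{proof}
Write $\pi_j=\pi_jF$. If these groups vanish, then each $K(\pi_j,j)$ is $X$-null, and so is $F$ by induction up its Postnikov tower.

Assume that $F$ is $X$-null. By the universal coefficient theorem it is enough to prove, for all $j$:
\[(*_j)\qquad \Hom(H_iX,\pi_j)=0\text{ for }1\leq i\leq j,\qquad \Ext(H_iX,\pi_j)=0\text{ for }1\leq i<j.\]
This is clear for large $j$. Assume $(*_l)$ for all $l>j$, fix $i\leq j$, and put $H=H_iX$ and $A=K(H,i)$. The space $A$ is a retract of the infinite symmetric product of $X$, which is $X$-cellular \cite[4.A]{F}. Thus $F$ is $A$-null.

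Let $l>j$. The complexes $C$ with $\mathrm{RHom}(C,\pi_l)=0$ form a localizing subcategory of the derived category of $\Z$, and by $(*_l)$ it contains $H$. By \cite{N} it therefore contains every complex $C$ such that $C\otimes^L k=0$ for each prime field $k$ with $H\otimes^Lk=0$. The reduced chain complex of $A$ has this property. Hence $\tilde H^*(A;\pi_l)=0$ for all $l>j$, and $\map(A,\tau_{\leq j}F)\simeq\map(A,F)$ is contractible.

Consider the fibration $\Omega\tau_{\leq j-1}F\ra K(\pi_j,j)\ra\tau_{\leq j}F$. As $A$ is $(i-1)$-connected, $\pi_k\map(A,\Omega\tau_{\leq j-1}F)$ vanishes for $k\geq j-i-1$. So does $\pi_k\map(A,K(\pi_j,j))=\tilde H^{j-k}(A;\pi_j)$. Taking $k=j-i$ gives $\Hom(H,\pi_j)=0$. If $i<j$, taking $k=j-i-1$ gives $H^{i+1}(A;\pi_j)=0$, and this group contains $\Ext(H,\pi_j)$.
\end{proof}

We will use repeatedly that, for a non-zero finite abelian $p$-group $C$, the groups $\tilde H^*(X;C)$ and $\tilde H^*(X;\F_p)$ start in the same degree. This follows by induction on the order of $C$.

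\begin{prop}\label{prop finite}
Let $Y$ be $\pi$-finite and $q:Y\ra B$ be a generalized quotient. If $B$ is a Postnikov stage, then it is $\pi$-finite.
\end{prop}
\begin{proof}
Let $X$ be the fibre of $q$. Assume that $K=\pi_{m+1}B$ is infinite, with $m\geq 1$ minimal. For an abelian group $C$, let $I(C)\subset \Hom(K,C)$ consist of the homomorphisms induced by maps $u:B\ra K(C,m+1)$ for which $uq$ is null. The Serre spectral sequence gives an exact sequence:
\[H^{m+1}(B;C)\ra\Hom(K,C)\ra H^{m+2}(\tau_{\leq m}B;C).\]
So $\Hom(K,C)/I(C)$ is an extension of a subgroup of $H^{m+2}(\tau_{\leq m}B;C)$ by a subquotient of $H^{m+1}(Y;C)$. The spaces $\tau_{\leq m}B$ and $Y$ have finite reduced homology groups. Thus $\Hom(K,C)/I(C)$ has finite exponent, and it is finite if $C$ is.

A null-homotopy of $uq$ gives a map $X\ra K(C,m)$ which restricts to $\Omega u$ on $\Omega B$. Hence $I(C)\neq 0$ implies $H^m(X;C)\neq 0$.

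By Lemma~\ref{lem null}, $\tilde H^i(X;K)=0$ for $i\leq m$. Therefore $I(K)=0$ and $K$ has finite exponent. It is then an infinite direct sum of cyclic groups, and $\Hom(K,\F_p)$ is infinite for some prime $p$. Thus $I(\F_p)\neq 0$ and $H^m(X;\F_p)\neq 0$. Since $K$ has a summand $\Z/p^r$, it follows that $\tilde H^i(X;K)\neq0$ for some $i\leq m$, a contradiction.
\end{proof}

\section{Generalized quotients of a $\pi$-finite space}

Throughout this section $Y$ is $\pi$-finite. We enumerate its generalized quotients that are Postnikov stages.

Call a map {\bf $p$-acyclic} if its fibre has trivial reduced $\Z_{(p)}$-homology. Such a map induces an equivalence on $\map(-,E)$ for every simply connected $p$-local space $E$.

Let $S(Y)$ be the set of primes that do not divide the order of $H_1(Y)$. For $p\in S(Y)$, let $Y_p$ be the Bousfield--Kan $\Z_{(p)}$-completion of $Y$. It is simply connected and $Y\ra Y_p$ is a $\Z_{(p)}$-homology isomorphism \cite[VII.3]{BK}. Hence this map is $p$-acyclic, the homotopy groups of $Y_p$ are finite $p$-groups, and $Y_p\simeq Y_p^\wedge$. For all but finitely many $p$ the space $Y_p$ is contractible.

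For a tail $D\subset\pi_*Y_p$, let $Y_p\ra Y_p/D$ be obtained by attaching cells to kill $D$. It is the unique map, up to equivalence, which is onto on homotopy groups with kernel $D$. Its fibre has homotopy groups $D$.

\begin{Def}
$\Tail(Y)$ is the set of families $D=(D_p)_{p\in S(Y)}$, where $D_p$ is a tail of $\pi_*Y_p$. For such a family, $q_D$ denotes the map $Y\ra \prod_{p\in S(Y)}Y_p/D_p$.
\end{Def}

\begin{lemma}\label{lem Xp}
Let $B=\prod B_p$ be a simply connected $\pi$-finite space, written as the product of its $p$-localizations. Let $X$ be the fibre of a map $Y\ra B$. For $p\in S(Y)$, let $X_p$ be the fibre of the induced map $Y_p\ra B_p$. Then $X\ra X_p$ is $p$-acyclic.
\end{lemma}
\begin{proof}
The map factors through the fibre $X'$ of $Y\ra B_p$. The fibre of $X\ra X'$ is $\Omega\prod_{\ell\neq p}B_\ell$. The fibre of $X'\ra X_p$ is that of $Y\ra Y_p$. Both are $\Z_{(p)}$-acyclic.
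\end{proof}

\begin{thm}\label{thm quotients}
The assignment $D\mapsto q_D$ is a bijection between $\Tail(Y)$ and the equivalence classes of those generalized quotients of $Y$ whose target is a Postnikov stage.
\end{thm}
\begin{proof}
By Proposition~\ref{prop finite} we need only consider maps $q:Y\ra B=\prod B_p$ with $B$ simply connected and $\pi$-finite. Let $X$ be the fibre. Let $d_p$ be the lowest degree in which $\tilde H^*(X;\F_p)$ is non-zero, with $d_p=\infty$ if there is none. By Lemma~\ref{lem null}, $q$ is a generalized quotient if and only if $\pi_jB_p=0$ for all $p$ and all $j>d_p$.

Assume $p\notin S(Y)$. Since $\pi_1X\ra\pi_1Y$ is onto, $d_p=1$, and the condition says that $B_p$ is contractible.

Assume $p\in S(Y)$. The homotopy groups of $X_p$ are finite abelian $p$-groups. By Lemma~\ref{lem Xp} and the Hurewicz theorem, $d_p$ is the lowest degree in which they are non-zero. Thus $\pi_jY_p\ra\pi_jB_p$ is bijective for $j<d_p$ and onto for $j=d_p$. If $\pi_jB_p=0$ for $j>d_p$, then $Y_p\ra B_p$ is onto on all homotopy groups and its kernel is a tail $D_p$. So $B_p\simeq Y_p/D_p$ under $Y_p$. Conversely, if $B_p=Y_p/D_p$, then $\pi_*X_p=D_p$, and the condition holds by the definition of a tail.

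Finally, $D_p$ is determined by $q_D$, as the kernel of $\pi_*Y_p\ra\pi_*B_p$.
\end{proof}

\section{Cellular covers of a $\pi$-finite space}

We keep the assumption that $Y$ is $\pi$-finite. For a subgroup $N\subset\pi_1Y$ and $D\in\Tail(Y_N)$, let $X(N,D)$ be the fibre of $q_D$. It remains to decide when $X(N,D)\ra Y$ is a cellular cover.

Put $X=X(N,D)$ and let $p\in S(Y_N)$. The space $X_p$ of Lemma~\ref{lem Xp} is simply connected and $p$-local, so it is the $\Z_{(p)}$-homology localization of $X$. Its homotopy groups are $D_p$. Every map $f:X\ra Y_N$ therefore induces a homomorphism:
\[f_p:D_p=\pi_*X_p\ra\pi_*((Y_N)_p).\]

\begin{Def}
The pair $(N,D)$ is {\bf invariant} if every map $f:X(N,D)\ra Y$ satisfies:
\begin{itemize}
\item[(a)] the image of $\pi_1(f)$ lies in $N$, so that $f$ lifts to $Y_N$,
\item[(b)] $f_p(D_p)\subset D_p$ for every $p\in S(Y_N)$.
\end{itemize}
\end{Def}

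If $Y=BG$, then maps $X\ra BG$ correspond to homomorphisms of finite groups $\pi_1X\ra G$. Condition (b) concerns only the lowest non-zero degree of each $D_p$. So invariance amounts to finitely many inclusions of finite groups.

\begin{thm}\label{thm covers}
The assignment $(N,D)\mapsto X(N,D)$ is a bijection between the invariant pairs and the Postnikov stages in $\Idem(Y)$.
\end{thm}
\begin{proof}
Let $X\ra Y$ be a cellular cover with $X$ a Postnikov stage. By Proposition~\ref{prop quot}(1) it is the fibre of a generalized quotient $Y_N\ra B$, and $B$ is then a Postnikov stage. By Theorem~\ref{thm quotients}, $X\simeq X(N,D)$ over $Y$ for some $D$.

Now let $(N,D)$ be any pair, $X=X(N,D)$, and $f:X\ra Y_N$ be a map. Put $Z=(Y_N)_p$. If $D_p=0$, then $X_p$ is contractible and $X\ra Z/D_p$ is null. Otherwise let $d$ be the lowest degree of $D_p$. Since $X_p$ is $(d-1)$-connected and $Z/D_p$ is a $d$-type:
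\[[X,Z/D_p]=[X_p,Z/D_p]=\Hom\big((D_p)_d,\ \pi_dZ/(D_p)_d\big).\]
The $p$-th component of $q_Df$ corresponds to the homomorphism induced by $f_p$. Hence $q_Df$ is null if and only if (b) holds. By Proposition~\ref{prop quot}(2), $X\ra Y$ is a cellular cover exactly when $(N,D)$ is invariant.

The cover determines the pair: $N$ is the image of $\pi_1X$, and $D_p$ is the image of $\pi_*X_p$. Proposition~\ref{prop idemcov} completes the proof.
\end{proof}

\begin{cor}\label{cor A}
Every Postnikov stage in $\Idem(Y)$ is $\pi$-finite. For each $m$, only finitely many elements of $\Idem(Y)$ are $m$-types.
\end{cor}
\begin{proof}
The spaces $X(N,D)$ are $\pi$-finite. Take $m$ so large that $Y$ is an $m$-type. If $X(N,D)$ is an $m$-type, then each $D_p$ contains everything in degrees above $m+1$. There are finitely many subgroups $N$, and for each of them finitely many such families $D$.
\end{proof}

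To count all the invariant pairs we need to know when $Y_p$ is a Postnikov stage. For $Y=BG$ this was settled by Levi \cite{L1}.

\begin{lemma}\label{lem nontrunc}
Let $p\in S(Y)$ and assume that $Y_p$ is a Postnikov stage. Then $\pi_1Y$ has order prime to $p$ and acts trivially on the $p$-part of $\pi_jY$ for all $j\geq2$.
\end{lemma}
\begin{proof}
The fibre $A$ of $Y\ra Y_p$ is $\pi$-finite and $\tilde H^*(A;\F_p)=0$. We claim that its homotopy groups have order prime to $p$.

Suppose that the universal cover $\tilde A$ is not $\F_p$-acyclic. A simply connected $\pi$-finite space which is not $\F_p$-acyclic has a non-nilpotent class $u$ of positive even degree in its mod $p$ cohomology \cite{LS,G}. The multiplicative transfer \cite{FM} of $1+u$ along $\tilde A\ra A$ restricts to $\prod_{g\in\pi_1A}(1+g^*u)$. As $A$ is acyclic, this product is $1$. So all the elementary symmetric functions of the classes $g^*u$ vanish and $u$ is nilpotent, a contradiction. Thus $\tilde A$ is $\F_p$-acyclic, and then so is the group $\pi_1A$. By Swan's theorem \cite{Sw}, its order is prime to $p$. This proves the claim.

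It follows that the quotient $\pi_1Y$ of $\pi_1A$ has order prime to $p$, and that the $p$-part of $\pi_jY$ maps isomorphically onto $\pi_jY_p$. Since $Y_p$ is simply connected, the action on it is trivial.
\end{proof}

\begin{thm}\label{thm B}
$\Idem(Y)$ is finite if and only if $Y$ is nilpotent.
\end{thm}
\begin{proof}
Assume that $Y$ is nilpotent. By \cite{CFFS}, all the elements of $\Idem(Y)$ are Postnikov stages. Each $Y_N$ is nilpotent, so $(Y_N)_p$ is its $p$-localization and is $\pi$-finite. Hence $\Tail(Y_N)$ is finite, and so is $\Idem(Y)$ by Theorem~\ref{thm covers}.

Let $O^p$ be the smallest normal subgroup of $\pi_1Y$ whose index is a power of $p$. Suppose that, for every $p$, the group $O^p$ has order prime to $p$ and acts trivially on the $p$-parts of the higher homotopy groups. Then $\pi_1Y$ is nilpotent and acts on these $p$-parts through a $p$-group, so $Y$ is nilpotent.

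Thus, if $Y$ is not nilpotent, the supposition fails for some $p$. Put $N=O^p$. Then $p\in S(Y_N)$, and by Lemma~\ref{lem nontrunc} the space $(Y_N)_p$ has infinitely many non-zero homotopy groups. For $d\geq 2$, let $D_p$ consist of all its homotopy groups in degrees at least $d$. For $\ell\neq p$, let $D_\ell$ be all of $\pi_*((Y_N)_\ell)$. Condition (b) is then automatic. Since $X_p$ is simply connected, $\pi_1X(N,D)$ has no quotient $\Z/p$. Every homomorphic image of it in $\pi_1Y$ therefore lies in $O^p$, which is condition (a). As $d$ varies we obtain infinitely many invariant pairs.
\end{proof}

\section{Cellular covers of finite simple groups}

For a simple group the invariance condition involves only automorphisms. The reason is the following observation from \cite[Section 8]{BCFS}.

\begin{lemma}\label{lem simple}
Let $G$ be a non-abelian finite simple group and $c:\Gamma\ra G$ be a finite perfect central extension. Every non-trivial homomorphism $f:\Gamma\ra G$ equals $\alpha c$ for some $\alpha\in\Aut(G)$.
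\end{lemma}
\begin{proof}
A normal subgroup of $\Gamma$ that maps onto $G$ contains $[\Gamma,\Gamma]=\Gamma$. Hence $\ker f\subset\ker c$. As $\Gamma/\ker f$ embeds in $G$, the two kernels are equal and $f$ is onto.
\end{proof}

\begin{thm}\label{thm simple}
Let $G$ be a non-abelian finite simple group. The Postnikov stages in $\Idem(BG)$ are the point and the spaces $X(G,D)$, where $D_p\in\InvTail_p(G)$ for each $p$ dividing $|G|$. These spaces are pairwise inequivalent.
\end{thm}
\begin{proof}
Let $(N,D)$ be invariant. Applying (a) to the conjugates of the covering map shows that $N$ is normal. If $N=1$, then $X(N,D)$ is a point.

Let $N=G$, so that $S(BG)$ consists of all primes, and let $D\in\Tail(BG)$ be arbitrary. Write $c:X\ra BG$ for the fibre of $q_D$. Since every $X_p$ is simply connected, $H_1(X)=0$. Thus $\pi_1X$ is a finite perfect central extension of $G$. By Lemma~\ref{lem simple}, the essential maps $X\ra BG$ are the composites $B\alpha\circ c$ with $\alpha\in\Aut(G)$. For such a map, $f_p$ is the restriction of $\alpha_*$ to $D_p$. So $(G,D)$ is invariant exactly when each $D_p$ is invariant under $\Aut(G)$. Now apply Theorem~\ref{thm covers}.
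\end{proof}

The fundamental group of $X(G,D)$ is a central extension of $G$ by the quotient of $H_2(G)$ by the degree two part of $D$. For $j\geq 2$:
\[\pi_jX(G,D)=\bigoplus_p \pi_{j+1}(BG^\wedge_p)/(D_p)_{j+1}.\]
The aspherical covers are those for which $D$ contains everything above degree $2$, and these are the covers listed in \cite{BCFS}. The stages of Dror's tower are the covers for which $D$ consists of all the homotopy groups above a fixed degree.

\section{Periodic deformations}

We now construct cellular covers that need not be Postnikov stages. A space $A$ is {\bf $W$-acyclic} if $P_WA$ is contractible. In that case every $W$-null space is $A$-null. The class of $W$-acyclic spaces contains the $W$-cellular and the $\Sigma W$-acyclic spaces, and it is closed under retracts and filtered homotopy colimits. We also use two facts from \cite[1.H]{F}:
\begin{itemize}
\item the fibre of $Z\ra P_WZ$ is $W$-acyclic,
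\item if the fibre of a fibration is $W$-acyclic, then the total space is $W$-acyclic if and only if the base is.
\end{itemize}

Fix a prime $p$. Let $W$ be the suspension of a finite connected complex whose reduced homology is $p$-torsion. Assume that the first non-zero group $\tilde H_d(W)$ lies in a degree $d\geq3$. A theorem of Bousfield \cite[Theorem 7.2]{B94} states that, for any space $Z$, there is a $p$-torsion abelian group $T_W(Z)$ and a fibration:
\[K(T_W(Z),d)\ra P_{\Sigma W}Z\ra P_WZ.\]
Being a homotopy group of the fibre, $T_W(Z)$ is a functor of $Z$.

\begin{lemma}\label{lem EM}
For every $p$-torsion abelian group $D$, the space $K(D,d)$ is $W$-acyclic.
\end{lemma}
\begin{proof}
Put $H=H_d(W)$. As in Lemma~\ref{lem null}, $K(H,d)$ is $W$-cellular. Multiplication by $p$ on it gives a fibration:
\[K(H,d)\ra K(H,d)\ra K(H/p,d)\times K(H[p],d+1).\]
So the base is $W$-acyclic, and so is its retract $K(\Z/p,d)$. The case of a finite $D$ follows by extensions, and the general case by filtered colimits.
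\end{proof}

Let $G$ be a finite group with $H_1(G;\F_p)=0$. Put $Z=BG_p$, $Z_1=P_{\Sigma W}Z$, $Z_0=P_WZ$ and $T=T_W(Z)$. The finite monoid $\End(G)$ acts on $T$. The three spaces are simply connected and have $p$-torsion homotopy groups. In particular $Z_1\ra Z_0$ is a principal fibration, classified by a map $Z_0\ra K(T,d+1)$.

For a subgroup $D\subset T$, let $B_D$ be the fibre of the composite $Z_0\ra K(T/D,d+1)$. We have fibrations:
\[K(D,d)\ra Z_1\ra B_D,\qquad K(T/D,d)\ra B_D\ra Z_0.\]
Let $q_D$ be the composite $BG\ra Z\ra Z_1\ra B_D$ and $c_D:X_D\ra BG$ be its fibre.

\begin{lemma}\label{lem maps}
For subgroups $D,D'\subset T$, the space $\map(X_D,B_{D'})$ is equivalent to the discrete set $\Hom(D,T/D')$. For $\alpha\in\End(G)$, the map $q_{D'}\circ B\alpha\circ c_D$ corresponds to the composite $D\subset T\xrightarrow{\alpha}T\ra T/D'$.
\end{lemma}
\begin{proof}
Let $F_D$ be the fibre of $Z\ra B_D$. There is a fibration $F_0\ra F_D\ra K(D,d)$, where $F_0$ is the fibre of $Z\ra Z_1$. The space $F_0$ is $\Sigma W$-acyclic, hence $d$-connected. So $F_D$ is $(d-1)$-connected with $\pi_dF_D=D$, and it is $W$-acyclic by Lemma~\ref{lem EM}. The map $X_D\ra F_D$ has the same fibre as $BG\ra Z$ and is therefore $p$-acyclic. Since $Z_0$ is $W$-null, we get:
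\[\map(X_D,B_{D'})\simeq\map(F_D,B_{D'})\simeq\map(F_D,K(T/D',d))\simeq\Hom(D,T/D').\]
By construction $F_D\ra Z_1$ factors through $K(D,d)\ra K(T,d)\ra Z_1$. The self-map of $Z_1$ induced by $\alpha$ restricts to the action of $\alpha$ on the fibre $K(T,d)$. The map $Z_1\ra B_{D'}$ restricts to the projection $K(T,d)\ra K(T/D',d)$. This gives the second statement.
\end{proof}

\begin{thm}\label{thm periodic}
Let $G$ be a finite group with $H_1(G;\F_p)=0$. Assume that, for every central extension $\Gamma$ of $G$ by a finite $p$-group with $H_1(\Gamma;\F_p)=0$, all homomorphisms $\Gamma\ra G$ factor through the projection $\Gamma\ra G$. Let $D$ and $D'$ be $\End(G)$-invariant subgroups of $T$.
\begin{enumerate}
\item $c_D:X_D\ra BG$ is a cellular cover.
\item $c_D\leq c_{D'}$ if and only if $D\subset D'$.
\item If $D$ is infinite, then so is $\pi_dX_D$.
\end{enumerate}
\end{thm}
\begin{proof}
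\noindent (1):\quad By Lemma~\ref{lem maps}, $\map(X_D,B_D)$ is discrete, so $q_D$ is a generalized quotient. The group $\Gamma=\pi_1X_D$ is a central extension of $G$ by $\pi_2B_D=\pi_2Z$, a finite $p$-group. Since $F_D$ is simply connected, $H_1(\Gamma;\F_p)=0$. By the assumption, every map $X_D\ra BG$ has the form $B\alpha\circ c_D$. Its composite with $q_D$ is null by Lemma~\ref{lem maps} and the invariance of $D$. Now apply Proposition~\ref{prop quot}(2).
\smallskip

\noindent (2):\quad The map $c_D$ factors through $c_{D'}$ if and only if $q_{D'}c_D$ is null. By Lemma~\ref{lem maps} this means that $D\ra T/D'$ is zero.
\smallskip

\noindent (3):\quad We have $\pi_dX_D=\pi_{d+1}B_D$ and an exact sequence $\pi_{d+1}B_D\ra D\ra\pi_dZ_1$. The group $\pi_dZ_1=\pi_dZ$ is finite.
\end{proof}

By Lemma~\ref{lem simple}, the theorem applies to every non-abelian finite simple group, at every prime and for every $W$.

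\section{Explicit examples}

We first illustrate Theorems~\ref{thm covers} and~\ref{thm simple}, and then prove Theorem D.
\smallskip

\noindent{\bf The symmetric group $\Sigma_3$.} The subgroups $N=1$ and $N=\Z/3$ contribute the point and $B\Z/3$. Let $N=\Sigma_3$. The only relevant prime is $3$, and $\pi_1X(N,D)=\Sigma_3$. An endomorphism of $\Sigma_3$ is inner or factors through $\Z/2$, so it acts on $\pi_*((B\Sigma_3)^\wedge_3)$ as the identity or as zero. Thus all the tails are invariant. The loop space of $(B\Sigma_3)^\wedge_3$ is the fibre of the degree $3$ map of $S^3$, see \cite{L1}. So listing the deformations of $B\Sigma_3$ that are Postnikov stages amounts to listing the subgroups of the mod $3$ homotopy groups of $S^3$.
\smallskip

\noindent{\bf Alternating groups.} Fix $j\geq 2$ and let $n$ be large. By homological stability and the Barratt--Priddy--Quillen theorem, $\bigoplus_p\pi_j((BA_n)^\wedge_p)$ is the $j$-th stable homotopy group of spheres, and $\Aut(A_n)$ acts trivially on it. So the subgroups of this stable stem give pairwise different deformations of $BA_n$.
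\smallskip

\noindent{\bf A group of order $2p^2$.} From now on $p$ is odd, $G=(\Z/p\times\Z/p)\rtimes\Z/2$ with the action by inversion, and $Z=BG_p$.

Let $M^k=S^{k-1}\cup_pe^k$, with pinch map $\rho:M^k\ra S^k$, and let $\pi_k(-;\Z/p)=[M^k,-]$. For large $k$, Adams constructed a map $v_1:M^{k+2p-2}\ra M^k$ that induces an isomorphism in complex $K$-theory \cite{A}. Inverting its action gives the periodic homotopy groups $v_1^{-1}\pi_*(-;\Z/p)$, which have a long exact sequence for every fibration.

Levi \cite{L2} found groups of this kind for which the homology of $\Omega BG_p^\wedge$ grows exponentially. We need a periodic counterpart of this growth. We detect it with a local system of $K$-theory modules. The relation between such local systems and periodic homotopy groups is studied in \cite{BHS}.

\begin{prop}\label{prop infinite}
The group $v_1^{-1}\pi_4(Z;\Z/p)$ is infinite.
\end{prop}
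\begin{proof}
\noindent{\bf A manifold.} Let $H=S^3\times S^3$, where $S^3$ is the group of unit quaternions, and let $\zeta=e^{2\pi i/p}$. Let $\tilde G\subset H$ be generated by $(\zeta,1)$, $(1,\zeta)$ and $(j,j)$. It is a central extension of $G$ by $\Z/2$, so $B\tilde G_p\simeq Z$. Put $U=H/\tilde G$, and let $Q$ be its $\Z_{(p)}$-completion, which is simply connected as $H_1(U;\Z_{(p)})=0$. The base of the fibration $U\ra B\tilde G\ra BH$ is simply connected. By the fibre lemma \cite[II.5.1]{BK} we obtain a fibration:
\[H_{(p)}\ra Q\ra Z.\]

The manifold $U$ is the quotient of $L\times L$ by a group of order $4$, where $L=S^3/\langle\zeta\rangle$. A generator acts on each factor by $-1$ on $H_1(L)=\Z/p$ and by $+1$ on $H_3(L)=\Z$. By the K\"unneth formula, the non-zero reduced homology groups of $Q$ are:
\[H_2Q=\Z/p,\qquad H_3Q=\Z_{(p)}^2\oplus\Z/p,\qquad H_6Q=\Z_{(p)}.\]
Moreover $H^2(Q;\F_p)$ is spanned by the product of two one-dimensional classes of $L\times L$, and so its square is zero.

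Consider a homology decomposition of $Q$, with spheres and cells localized at $p$. It reads $Q=Q'\cup_\omega e^6$, where $Q'$ is the cofibre of a map $S^2\vee S^2\vee M^3\ra M^3$ that is trivial on homology. This map is null on the two spheres. On $M^3$ it is the composite of $\rho$ with an element of $\pi_3M^3$. That group is cyclic of order $p$, generated by the Hopf map on the bottom cell, so the element is detected by the cup square on $H^2(Q;\F_p)$. Hence it is zero, and:
\[Q'\simeq M^3\vee M^4\vee S^3\vee S^3.\]

\noindent{\bf A local system.} Let $K$ be $p$-local complex $K$-theory with Bott element $\beta$. Let $V_0$ be the free $K$-module on the set $\{1,t,t^2,\ldots\}$, and let $V_1=\Sigma V_0$. Let $R$ be the ring spectrum of $K$-linear endomorphisms of $V_0\oplus V_1$. Then $\pi_*R$ is the graded endomorphism ring of the free $K_*$-module $\pi_*(V_0\oplus V_1)$. In particular it is torsion-free.

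Let $x\in\pi_2R$ be zero on $V_0$ and multiplication by $\beta t$ on $V_1$. Let $y\in\pi_3R$ be zero on $V_1$, and map $V_0$ to $V_1$ by $\beta$ times the shift. Then $yx=0$. The elements $x^ky$, $k\geq 0$, are linearly independent in $\pi_*R/p$ over $\F_p[\beta^{\pm1}]$.

Let $E$ be the universal cover of $BGL_1(R)$. Thus $\Omega E$ is the unit component of $\Omega^\infty R$, and $\pi_kE=\pi_{k-1}R$ for $k\geq2$. Consider the composite:
\[Q'\ra M^3\vee M^4\xrightarrow{\rho\vee\rho}S^3\vee S^4\xrightarrow{(x,y)}E.\]
The homotopy groups of $M^3\vee M^4$ are finite and those of $E$ are torsion-free. So this composite is zero on homotopy groups. In particular it kills $\omega$ and extends to a map $f:Q\ra E$. Every map $S^3\ra Q$ factors through $Q'$, and therefore becomes null in $E$. Applying this to the two factors of $H$, we see that $H_{(p)}\ra Q\ra E$ is zero on mod $p$ homotopy groups. By exactness, it is now enough to show that $f$ has infinite image on $v_1^{-1}\pi_4(-;\Z/p)$.
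\smallskip

\noindent{\bf Samelson products.} Let $\hat x:M^2\ra\Omega Q$ and $y_0:M^3\ra\Omega Q$ be adjoint to the inclusions of $M^3$ and $M^4$. Let $m\geq3$. As $p$ is odd, multiplication by $p$ on $M^{m+1}$ is null, so $M^2\wedge M^m\simeq M^{m+1}\vee M^{m+2}$. Hence there is a map $\Delta:M^{m+2}\ra M^2\wedge M^m$ with $(\rho\wedge\rho)\Delta\simeq\rho$. Using Samelson products, define inductively:
\[y_{k+1}=\langle\hat x,y_k\rangle\circ\Delta\ \in\ \pi_{2k+5}(\Omega Q;\Z/p).\]

The Samelson product on $\pi_*\Omega E$ is the graded commutator of $\pi_*R$. Indeed, for classes $a,b\in R^0(S^i\times S^j)$ pulled back from reduced classes on the two factors, every monomial with a repeated letter vanishes, and so:
\[(1+a)(1+b)(1+a)^{-1}(1+b)^{-1}=1+ab-ba.\]
Since $yx=0$, it follows by induction that $\Omega f\circ y_k\simeq(x^ky)\circ\rho$. This is the class of $x^ky$ in $\pi_{2k+3}(\Omega E;\Z/p)=\pi_{2k+3}R/p$.

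As $R$ is a $K$-module, $v_1$ acts on $\pi_*R/p$ by a unit multiple of $\beta^{p-1}$. Therefore $v_1^{-1}\pi_3(\Omega E;\Z/p)\cong\pi_3R/p$. The classes $y_k$ with $k$ divisible by $p-1$ define elements of $v_1^{-1}\pi_3(\Omega Q;\Z/p)$. Their images are unit multiples of the elements $\beta^{-k}x^ky$, which are linearly independent.
\end{proof}

\begin{thm}\label{thm D}
The partially ordered collection $\Cov(BG)$ contains a copy of the set of all subsets of the natural numbers, ordered by inclusion. The covers that correspond to infinite subsets have an infinite homotopy group.
\end{thm}
\begin{proof}
We first check the hypotheses of Theorem~\ref{thm periodic}. Clearly $H_1(G;\F_p)=0$. Let $\Gamma$ be as in that theorem and $h:\Gamma\ra G$ be a homomorphism. The image of $h$ has no quotient $\Z/p$. So it is trivial, or it contains an element that inverts $\Z/p\times\Z/p$. In either case its centre has no $p$-torsion, and $h$ kills the kernel of $\Gamma\ra G$.

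Let $W_0$ be the cofibre of $v_1:M^{k+2p-2}\ra M^k$, where $k\geq 4$ is so large that $v_1$ is a suspension. Put $W_i=\Sigma^iW_0$ and $T_i=T_{W_i}(Z)$. By a theorem of Bousfield, $Z\ra P_{W_0}Z$ induces an isomorphism on $v_1^{-1}\pi_*(-;\Z/p)$, see \cite[Section 11]{B94}, \cite[4.6]{B01} and \cite[Section 3.1]{H}. Since $P_{W_0}Z$ is $W_0$-null, $v_1$ acts bijectively on its mod $p$ homotopy groups in large degrees. Proposition~\ref{prop infinite} then shows that $\pi_j(P_{W_0}Z;\Z/p)$ is infinite for some $j$.

We claim that some $T_i$ has infinitely many elements of order $p$. The abelian $p$-groups with finitely many elements of order $p$ are the Artinian ones. They are closed under subgroups, quotients and extensions, and they are finite modulo $p$. In any fixed range of degrees, $P_{W_i}Z$ has the same finite homotopy groups as $Z$ once $i$ is large. The fibre of $P_{W_{i+1}}Z\ra P_{W_i}Z$ is an Eilenberg--Mac~Lane space for $T_i$. If all the $T_i$ were Artinian, then by descending induction so would be all the homotopy groups of $P_{W_0}Z$. Its mod $p$ homotopy groups would be finite, which is false. This proves the claim.

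Fix such an $i$ and put $T=T_i$. Then $T[p]$ is an infinite module over the finite ring $\F_p[\End(G)]$. Over a finite ring, a module with finite socle is finite, since it embeds in the injective hull of its socle. Hence $T[p]$ contains a direct sum $\bigoplus_{n\geq0}S_n$ of simple submodules. To a set $I$ of natural numbers assign the invariant subgroup $D=\bigoplus_{n\in I}S_n$ and the map $c_D$. Theorem~\ref{thm periodic} gives both statements.
\end{proof}

Theorem D follows from Theorem~\ref{thm D} and Proposition~\ref{prop idemcov}.

\end{document}
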